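\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\esc}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}

\begin{document}

\title[Local minimizers of the functional Mahler volume]{Local minimizers of the functional Mahler volume: a proof by one expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fradelizi and Mar\'in Sola proved five relations for the barycenters, entropies, covariance matrices and varentropies of a local minimizer of the functional Mahler volume and of its polar. We obtain all five from the first two moments of one real random variable. Along a suitable curve, the Mahler volume is the moment generating function of this variable times an elementary factor, so it is enough to expand the exponential to order two. The same expansion improves their varentropy inequality to one which is an equality for the product of one-sided exponentials.
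\end{abstract}

\maketitle

\section{Introduction}

For a convex body $K\subset\R^n$ with the origin as an interior point, write $K^\circ$ for its \emph{polar body} and $M(K)=\vol(K)\vol(K^\circ)$ for its \emph{Mahler volume}. Mahler conjectured that $M$ is smallest for centered simplices (see the survey \cite{FMZ}). Klartag showed that this follows from the strong slicing conjecture, according to which simplices have the largest isotropic constant. The link is an inequality between the covariance matrices of the uniform measures on $K$ and $K^\circ$.

\begin{thm}[Klartag \cite{Kl}]
Every local minimizer $K$ of the Mahler volume satisfies $\Cov(K^\circ)\ge (n+2)^{-2}\Cov(K)^{-1}$.
\end{thm}

Here and below, symmetric matrices are compared as quadratic forms. Balacheff, Solanes and Tzanev \cite{BST} shortened the proof, and Fradelizi and Mar\'in Sola \cite{FM} carried the result over to functions. The \emph{polar} and the \emph{Mahler volume} of a log-concave function $f:\R^n\to\R_+$ are
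\[
f^\circ(y)=\inf_{x:\,f(x)>0}\frac{e^{-\esc{x,y}}}{f(x)}
\quad\text{and}\quad M(f)=\int f\int f^\circ .
\]
Both integrals are understood to be positive and finite, as the following definitions require. If $X$ is a random vector with density $f/\int f$, the \emph{barycenter}, \emph{covariance matrix}, \emph{entropy} and \emph{varentropy} of $f$ are
\[
\bary(f)=\E X,\qquad \Cov(f)=\Cov(X),
\]
\[
h(f)=-\E\log f(X),\qquad V(f)=\Var\bigl(\log f(X)\bigr).
\]
Our purpose is to give a simpler proof of the main theorem of \cite{FM}.

\begin{theorem}[Fradelizi and Mar\'in Sola \cite{FM}]\label{t:main}
Suppose that the integrable log-concave function $f:\R^n\to\R_+$ is a local minimizer of $M$. Then
\begin{enumerate}
\item $\bary(f)=\bary(f^\circ)=0$ and $h(f)+h(f^\circ)=n$;
\item $\Cov(f^\circ)\ge\Cov(f)^{-1}$ and $V(f)+V(f^\circ)\ge n$.
\end{enumerate}
\end{theorem}

In terms of the entropic isotropic constant
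$\widehat L_f=\bigl(e^{-h(f)}/\int f\bigr)^{1/n}(\det\Cov(f))^{1/2n}$,
the theorem gives $\widehat L_f\widehat L_{f^\circ}M(f)^{1/n}\ge 1/e$. As observed in \cite{FM}, the strong slicing bound $\widehat L\le 1/e$ then forces $M(f)\ge e^n$. This is the value predicted by the functional Mahler conjecture, and it is attained by
\[
f_0(x)=e^{-(x_1+\dots+x_n)}\chi_{[-1,\infty)^n}(x).
\]
Proofs of Mahler's conjecture and of the strong slicing conjecture have recently been announced \cite{OA1,OA2}. We make no use of them.

The only earlier proof of Theorem \ref{t:main} that we know is the one in \cite{FM}, which consists of two computations. The first, modelled on \cite{BST}, translates $f$ and tilts it by an exponential. It uses the formulas for the gradient and the Hessian of the log-Laplace transform, forms a $2n\times 2n$ Hessian, and applies a positivity criterion for block matrices. The second finds the polar of $f^t$ and differentiates $\log M(f^t)$ twice.

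Our proof is also variational, and we take translations, tilts and powers from \cite{FM}. Expressing Mahler volumes through Laplace transforms goes back to \cite{Kl}, and viewing $\int f^t$ as a moment generating function of $\log f(X)$ is familiar from \cite{BM,FMW}. What we add is a curve that performs the three operations at once, parametrized so that the exponent under the integral is linear in the parameter. Let $X$ and $Y$ be independent, with densities proportional to $f$ and $f^\circ$. For $a\in\R$ and $u,v\in\R^n$, set
\begin{equation}\label{e:Z}
Z=a\bigl(-\log f(X)-\log f^\circ(Y)-n\bigr)+\esc{u,X}+\esc{v,Y}.
\end{equation}
Along our curve the Mahler volume is an elementary multiple of $\E e^{\eps Z}$, and the exponential series shows that, at a local minimizer,
\begin{equation}\label{e:key}
\E Z=0\quad\text{and}\quad \E Z^2\ge na^2+2\esc{u,v}.
\end{equation}
The equality is part (1) of the theorem, and two choices of $(a,u,v)$ in the inequality give part (2). Thus the polar is computed only once, no integral is differentiated, and the entropy and varentropy need no argument of their own. The log-Laplace formulas and the block Hessian are not used.

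A third choice of $(a,u,v)$ gives a stronger varentropy inequality.

\begin{corollary}\label{c:var}
Let $f$ be as in Theorem \ref{t:main} and let $w=-\E\bigl[X\log f(X)\bigr]$. Then
\[
V(f)+V(f^\circ)\ge n+\esc{\Cov(f)^{-1}w,w}.
\]
For $f=f_0$ both sides are equal to $2n$.
\end{corollary}

Section \ref{s:prelim} introduces the curve and recalls the one standard fact that we use. Theorem \ref{t:main} is proved in Section \ref{s:main}, and Corollary \ref{c:var} in Section \ref{s:var}.

\section{Preliminaries}\label{s:prelim}

Write $f=e^{-\varphi}$ and $f^\circ=e^{-\psi}$. The matrix $\Cov(f)$ is invertible, because $X$ has a density. Given $a\in\R$ and $u,v\in\R^n$, for small $\eps\in\R$ we put $t=1-\eps a$ and define a log-concave function $g_\eps$ by
\begin{equation}\label{e:curve}
g_\eps(x-\eps v/t)=f(x)^t e^{\eps\esc{u,x}},\qquad x\in\R^n.
\end{equation}

A log-concave function with positive finite integral is bounded above by $Ae^{-B|x|}$ for some $A,B>0$ (see \cite[Lemma~2.2.1]{BGVV}). Applying this to $f$ and $f^\circ$, we find $C,c>0$ such that, for all small $\eps$ and all $x,y\in\R^n$,
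\begin{equation}\label{e:decay}
f(x)^te^{\eps\esc{u,x}}\le Ce^{-c|x|}
\quad\text{and}\quad
f^\circ(y)^te^{\eps\esc{v,y}}\le Ce^{-c|y|}.
\end{equation}

No topology is specified in \cite{FM}. All that we use of local minimality is that, for each $(a,u,v)$,
\begin{equation}\label{e:min}
M(g_\eps)\ge M(f)\quad\text{for all sufficiently small }|\eps|.
\end{equation}
This holds for local minimizers in $L^1$. Indeed, $g_\eps\to f$ pointwise off the boundary of the convex set $\{f>0\}$, which is a null set, and the convergence is dominated by \eqref{e:decay}. It also holds for epi-convergence of closed convex functions, since the epigraph of $-\log g_\eps$ is the image of that of $\varphi$ under an affine map tending to the identity. Moreover, Theorem \ref{t:main} needs \eqref{e:min} only when $a=0$ or $u=v=0$. Up to constant factors, which do not affect $M$, these $g_\eps$ are the competitors used in \cite{FM}, so we assume no more than is assumed there.

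\section{Proof of the main result}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:main}]
Fix $(a,u,v)$, and let $Z$ and $g_\eps$ be given by \eqref{e:Z} and \eqref{e:curve}. By the definition of the polar,
\[
g_\eps^\circ(ty-\eps u)
=\inf_x\frac{e^{-\esc{x-\eps v/t,\;ty-\eps u}}}{f(x)^te^{\eps\esc{u,x}}}
=f^\circ(y)^t\,e^{\eps\esc{v,y}-\eps^2\esc{u,v}/t}.
\]
Integrate this in $y$, integrate \eqref{e:curve} in $x$, and multiply. Since $f^t=fe^{\eps a\varphi}$ where $f>0$, and likewise for $f^\circ$, we get
\begin{equation}\label{e:mgf}
\frac{M(g_\eps)}{M(f)}=\bigl(te^{\eps a}\bigr)^n\,e^{-\eps^2\esc{u,v}/t}\;\E e^{\eps Z}.
\end{equation}
By \eqref{e:decay}, the expectation is finite for small $\eps$ of either sign. Hence $\E e^{\delta|Z|}<\infty$ for some $\delta>0$, and the series of $e^{\eps Z}$ may be integrated term by term when $|\eps|\le\delta$. As $te^{\eps a}=1-\eps^2a^2/2+O(\eps^3)$, identity \eqref{e:mgf} becomes
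\[
\frac{M(g_\eps)}{M(f)}=1+\eps\,\E Z+\frac{\eps^2}{2}\Bigl(\E Z^2-na^2-2\esc{u,v}\Bigr)+O(\eps^3).
\]
By \eqref{e:min}, the coefficient of $\eps$ vanishes and that of $\eps^2$ is nonnegative. This proves \eqref{e:key}.

The equality $\E Z=0$ says that
\[
a\bigl(h(f)+h(f^\circ)-n\bigr)+\esc{u,\bary(f)}+\esc{v,\bary(f^\circ)}=0,
\]
and varying $a$, $u$ and $v$ one at a time gives (1). For $(a,u,v)=(1,0,0)$, by the independence of $X$ and $Y$, the inequality in \eqref{e:key} is $V(f)+V(f^\circ)\ge n$. For $a=0$ and $u=\Cov(f)^{-1}v$, it is
\[
\esc{\Cov(f)^{-1}v,v}+\esc{\Cov(f^\circ)v,v}\ge 2\esc{\Cov(f)^{-1}v,v}.
\]
Since $v$ is arbitrary, $\Cov(f^\circ)\ge\Cov(f)^{-1}$.
\end{proof}

\section{On the varentropy inequality}\label{s:var}

The improvement comes from a direction in which the power and the tilt vary together.

\begin{proof}[Proof of Corollary \ref{c:var}]
Since $\E X=0$, the covariance of $\varphi(X)$ and $\esc{u,X}$ is $\esc{u,w}$. So \eqref{e:key} with $a=1$ and $v=0$ reads
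\[
V(f)+V(f^\circ)+2\esc{u,w}+\esc{\Cov(f)u,u}\ge n,
\]
and the choice $u=-\Cov(f)^{-1}w$ gives the inequality.

For $f=f_0$ we have $f_0^\circ(y)=e^{-\sum_i(1-y_i)}\chi_{(-\infty,1]^n}(y)$, so the variables $1+X_i$ and $1-Y_i$ are independent standard exponentials. Therefore $V(f_0)=V(f_0^\circ)=n$, $\Cov(f_0)=I$ and $w=(1,\dots,1)$, and both sides equal $2n$.
\end{proof}

\end{document}
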